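\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cube}{\square}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the co-reflection theorem]{A short proof of the co-reflection theorem for cubical sets, with applications to model structures}
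\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapulkin, Lindsey, and Wong proved that simplicial sets embed co-reflectively in cubical sets with connections, and that model structures transfer along this embedding. We give a short, self-contained proof of both results. It rests on a normal form for cubes, which is read off from the set of coordinates on which a cube depends. Each factorization in the transferred model structure is obtained by a single pushout, so the hypothesis of cofibrant generation can be dropped.
\end{abstract}

\maketitle

To compare simplicial and cubical homotopy theory, one needs a way of building either shape from the other. A triangle, for instance, can be made from a square by collapsing an edge:
\[
\begin{tikzcd}
b \ar[r] & c \\
a \ar[u] \ar[r] & c \ar[u, equals]
\end{tikzcd}
\]
When cubes are equipped with connections, similar collapses in all dimensions assemble into a cosimplicial cubical set $Q^\bullet$. The resulting adjunction $\Q \colon \sSet \rightleftarrows \cSet : \Un$ is a version of the straightening construction of Kapulkin and Voevodsky \cite{KV}.

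Kapulkin, Lindsey, and Wong showed that $\Q$ is full and faithful \cite[Thm.~3.9]{KLW}. They went on to prove that a cofibrantly generated model structure on $\sSet$ whose cofibrations are monomorphisms right induces a Quillen equivalent one on $\cSet$ \cite[Thm.~4.1]{KLW}. The first result has since been extended to other box categories \cite[Thm.~6.10]{DKLS} and to marked objects \cite{DKM}. These extensions proceed by reduction to \cite{KLW}, whose proof is the only one we know of.

That proof computes pushouts of spans $Q^m \leftarrow \Cube^k \to Q^n$, and combines the computation with a description of all maps $Q^m \to Q^n$ and with skeletal induction. For the transfer, it shows that the counit is a monomorphism and that $\Un$ preserves transfinite composites and pushouts of two monomorphisms. It then applies the small object argument and the lifting theorem for accessible model structures \cite{HKRS,GKR}.

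\subsection*{Contributions.}
We prove both theorems without these steps, starting from the definitions. The main observation is that if a cube defines a map out of $Q^n$ and is independent of one coordinate, then it is independent of all later coordinates. This gives a normal form for the cubes of $\Q A$ (Proposition~\ref{prop:normal}), from which the co-reflection can be read off (Theorem~\ref{thm:coreflection}). The normal form also lets us lift any factorization from $\sSet$ to $\cSet$ whose first map is a monomorphism. The model category axioms can then be checked directly, with no assumption of cofibrant generation (Theorem~\ref{thm:model}).

Several ingredients have precedents. The maps $F$ and $G$ used below appear in \cite[\S6]{DKLS}, where they serve to compare $\Q$ with triangulation, and the analysis of degenerate cones in \cite[\S5]{DKLS} is related to our main observation. The normal form is modelled on the Eilenberg--Zilber lemma \cite{EZ}. Versions of Lemma~\ref{lem:F}(2) and Proposition~\ref{prop:pushout} occur within the proofs of \cite[Lems.~3.4 and 4.6]{KLW}. Lifting factorizations by pushing forward is familiar from work on bifibrations of model categories \cite{Roig,Sta,CM}. No result of these papers is assumed.

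\subsection*{Organization.}
Section~\ref{sec:cubical} fixes notation and introduces the support of a cube. Section~\ref{sec:construction} constructs the adjunction, and Section~\ref{sec:proof} proves that it is a co-reflection. The transfer theorem occupies Section~\ref{sec:model}, and Section~\ref{sec:examples} collects some consequences.

\section{Cubical sets}\label{sec:cubical}

Let $\Delta$ be the category of the ordinals $[n]=\{0<\dots<n\}$ and monotone maps, with cofaces $d^j$ and codegeneracies $s^j$. The category $\Cube$ has as objects the posets $[1]^n$ for $n \geq 0$. Its maps are the composites of:
\begin{itemize}
\item \emph{faces} $\partial_{i,\varepsilon} \colon [1]^{n-1} \to [1]^n$, inserting $\varepsilon \in \{0,1\}$ in position $i$;
\item \emph{degeneracies} $\sigma_i \colon [1]^n \to [1]^{n-1}$, deleting the coordinate $t_i$;
\item \emph{connections} $\gamma_i \colon [1]^n \to [1]^{n-1}$, replacing $t_i,t_{i+1}$ by their maximum.
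\end{itemize}
Presheaves on $\Delta$ and $\Cube$ form the categories $\sSet$ and $\cSet$, and $\Cube^n$ is the presheaf represented by $[1]^n$. Both simplicial and cubical operators act on the right.

For $I \subseteq \{1,\dots,m\}$, let $\max_I \colon [1]^m \to [1]$ send $t$ to $1$ exactly when $t_i=1$ for some $i \in I$. In particular, $\max_\varnothing$ is constant at $0$. We write $\const_1$ for the map constant at $1$. The following is the easy half of a characterization due to Maltsiniotis \cite[Prop.~2.3]{Mal}.

\begin{lemma}\label{lem:maps}
Let $f=(f_1,\dots,f_n) \colon [1]^m \to [1]^n$ be a map in $\Cube$. Each $f_j$ is either $\const_1$ or of the form $\max_{I_j}$. Among the sets that occur, every element of $I_j$ is smaller than every element of $I_{j'}$ whenever $j<j'$.
\end{lemma}

\begin{proof}
Identity maps have this form. It is preserved by inserting a constant, by deleting a coordinate, and by replacing two adjacent coordinates by their maximum.
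\end{proof}

Let $e_i=\partial_{i,1}\sigma_i \colon [1]^m \to [1]^m$ be the map that resets the $i$th coordinate to $1$. The \emph{support} of an $m$-cube $x$ of a cubical set is
\[ \supp(x)=\{\, i \in \{1,\dots,m\} \mid x e_i \neq x \,\}. \]
For a $k$-element subset $S \subseteq \{1,\dots,m\}$, let $p_S \colon [1]^m \to [1]^k$ be the projection onto the coordinates in $S$. It is a composite of degeneracies, so it has a section in $\Cube$. Hence $x \mapsto x p_S$ is injective in every cubical set.

\begin{lemma}\label{lem:support}
If $x$ is a $k$-cube with support $\{1,\dots,k\}$ and $|S|=k$, then $\supp(xp_S)=S$.
\end{lemma}

\begin{proof}
If $i \notin S$, then $p_Se_i=p_S$. If $i$ is the $l$th smallest element of $S$, then $p_Se_i=e_lp_S$, and $xe_lp_S \neq xp_S$ because $xe_l \neq x$.
\end{proof}

\section{Co-reflection: construction}\label{sec:construction}

In this section we recall the adjunction of \cite[\S2]{KLW} and describe it in terms of monotone functions $[1]^m \to [n]$.

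The cubical set $Q^n$ is obtained from $\Cube^n$ by collapsing each face $t_j=1$ onto its first $j-1$ coordinates. Explicitly, call the list of coordinates of $f \colon [1]^m \to [1]^n$ preceding the first $\const_1$ the \emph{head} of $f$; if there is no $\const_1$, the head is all of $f$. Then $Q^n$ is the quotient of $\Cube^n$ that identifies two $m$-cubes exactly when they have the same head.

Give the $j$th coordinate of $[1]^n$ the \emph{weight} $n+1-j$. Define monotone maps
\[ F_n \colon [1]^n \to [n], \qquad G_n \colon [n] \to [1]^n \]
as follows. The value $F_n(t)$ is the largest weight of a coordinate of $t$ equal to $1$, or $0$ if there is none. The vertex $G_n(v)$ consists of $n-v$ zeros followed by $v$ ones. Thus $F_nG_n=\id$.

\begin{lemma}\label{lem:F}
Let $f,g \colon [1]^m \to [1]^n$ be maps in $\Cube$.
\begin{enumerate}
\item The maps $f$ and $g$ have the same head if and only if $F_nf=F_ng$.
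\item We have $F_nf=\alpha F_kp_S$ for some $k$-element subset $S \subseteq \{1,\dots,m\}$ and some $\alpha \colon [k] \to [n]$ in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:maps}, the head of $f$ is $(\max_{I_1},\dots,\max_{I_r})$, where the sets $I_j$ are disjoint and in increasing order. Let $S=\{i_1<\dots<i_k\}$ be their union. Then
\[
F_nf(t)=
\begin{cases}
n-r & \text{if $t_i=0$ for all $i \in S$;}\\
n+1-j & \text{if the least $i \in S$ with $t_i=1$ lies in $I_j$.}
\end{cases}
\]
So the head determines $F_nf$. Conversely, the value of $F_nf$ at $(0,\dots,0)$ determines $r$. For $j \leq r$, the set $I_j$ consists of those $i$ for which $F_nf$ takes the value $n+1-j$ on the $i$th unit vector. This proves (1).

For (2), put $\alpha(0)=n-r$, and $\alpha(k+1-l)=n+1-j$ when $i_l \in I_j$. This map is monotone because the $I_j$ are in increasing order, and the displayed formula says that $F_nf=\alpha F_kp_S$.
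\end{proof}

From now on, we use part (1) to identify the $m$-cubes of $Q^n$ with the functions $F_nf \colon [1]^m \to [n]$ for $f$ in $\Cube$. Cubical operators act by precomposition. By inspection of the weights,
\begin{equation}\label{eq:operators}
\begin{aligned}
d^0F_{n-1}&=F_n\partial_{n,1}, &\qquad d^jF_{n-1}&=F_n\partial_{n+1-j,0} &&(1 \leq j \leq n),\\
s^0F_n&=F_{n-1}\sigma_n, & s^jF_n&=F_{n-1}\gamma_{n-j} &&(1 \leq j \leq n-1).
\end{aligned}
\end{equation}
Hence postcomposition with any $\alpha \colon [k] \to [n]$ in $\Delta$ takes cubes of $Q^k$ to cubes of $Q^n$, and this makes $Q^\bullet$ a cosimplicial object. Its cofaces and codegeneracies are induced by the cubical maps in \eqref{eq:operators}, so it is the cosimplicial object of \cite[Prop.~2.3]{KLW}.

Let $\Q \colon \sSet \to \cSet$ be the colimit-preserving extension of $Q^\bullet$, and let $\Un X=\cSet(Q^\bullet,X)$ be its right adjoint. Colimits of presheaves are computed degreewise, so an $m$-cube of $\Q A$ is a class $[a,u]$, where $a \in A_n$ and $u \in Q^n_m$ for some $n$. The identifications are generated by
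\[ [a\alpha,u]=[a,\alpha u] \qquad \text{for $\alpha$ in $\Delta$,} \]
and cubical operators act by $[a,u]f=[a,uf]$.

Call an $n$-cube $x$ of a cubical set $X$ \emph{simplicial} if $xf=xg$ for all maps $f,g \colon [1]^m \to [1]^n$ in $\Cube$ with $F_nf=F_ng$. These are the cubes $\Cube^n \to X$ that factor through the quotient $Q^n$. We therefore regard $(\Un X)_n$ as the set of simplicial cubes in $X_n$. The unit $\eta \colon A \to \Un\Q A$ is then given by $\eta(a)=[a,F_n]$ for $a \in A_n$. For $k \geq 1$, $a \in A_k$, and $b \in A_{k-1}$, the left column of \eqref{eq:operators} gives
\begin{equation}\label{eq:unit}
\eta(a)\partial_{k,1}=\eta(ad^0), \qquad \eta(b)\sigma_k=\eta(bs^0).
\end{equation}

\section{Co-reflection: proof}\label{sec:proof}

We now show that $\eta$ is bijective in each degree. Injectivity comes from an explicit retraction, and surjectivity from comparing supports.

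\begin{lemma}\label{lem:retraction}
For each $m$ there is a function $\rho \colon (\Q A)_m \to A_m$, natural in $A$, with $\rho\eta=\id$. In particular, $\eta$ is injective.
\end{lemma}

\begin{proof}
For $u \in Q^n_m$, the composite $uG_m \colon [m] \to [n]$ is a map in $\Delta$. Put $\rho[a,u]=a(uG_m)$. This respects the identifications $[a\alpha,u]=[a,\alpha u]$, is natural in $A$, and sends $[a,F_m]$ to $a(F_mG_m)=a$.
\end{proof}

By an \emph{initial segment} we mean a set $\{1,\dots,k\}$ with $k \geq 0$.

\begin{lemma}\label{lem:initial}
In any cubical set, the support of a simplicial cube is an initial segment.
\end{lemma}

\begin{proof}
Let $x$ be a simplicial $m$-cube with $xe_i=x$, and let $i<j \leq m$. Once $t_i=1$, the value $F_m(t)$ does not depend on $t_j$. Thus $F_me_ie_j=F_me_i$, and so $xe_j=xe_ie_j=xe_i=x$.
\end{proof}

Call a simplex \emph{reduced} if it is not of the form $bs^0$. In particular, every vertex is reduced.

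\begin{proposition}\label{prop:normal}
Every $m$-cube $c$ of $\Q A$ can be written uniquely as
\[ c=\eta(a)p_S \]
with $S \subseteq \{1,\dots,m\}$ and $a \in A_{|S|}$ reduced. Moreover, $S=\supp(c)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F}(2), we can write $c=[a',\alpha F_kp_S]=\eta(a'\alpha)p_S$. Among all expressions $c=\eta(a)p_S$, choose one with $k=|S|$ minimal. If $a=bs^0$, then \eqref{eq:unit} gives the shorter expression
\[ c=\eta(b)\sigma_kp_S=\eta(b)p_{S \setminus \{\max S\}}. \]
So $a$ is reduced.

Now let $c=\eta(a)p_S$ be any expression with $a \in A_k$ reduced. We claim that $\eta(a)$ has support $\{1,\dots,k\}$. For $k=0$ there is nothing to prove. For $k \geq 1$, equation \eqref{eq:unit} and the injectivity of $\eta$ give
\[ \eta(a)e_k=\eta(ad^0s^0) \neq \eta(a). \]
Thus $k$ lies in the support of the simplicial cube $\eta(a)$, and the claim follows from Lemma~\ref{lem:initial}. By Lemma~\ref{lem:support}, $S=\supp(c)$, so $c$ determines $S$. It then determines $a$, since both $\eta$ and the action of $p_S$ are injective.
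\end{proof}

\begin{corollary}\label{cor:image}
A cube of $\Q A$ whose support is an initial segment lies in the image of $\eta$.
\end{corollary}

\begin{proof}
If $c$ is an $m$-cube with support $\{1,\dots,k\}$, then Proposition~\ref{prop:normal} and \eqref{eq:unit} give $c=\eta(a)\sigma_{k+1}\cdots\sigma_m=\eta(as^0\cdots s^0)$.
\end{proof}

\begin{theorem}\label{thm:coreflection}
The unit $\eta \colon A \to \Un\Q A$ is an isomorphism for every simplicial set $A$. Equivalently, $\Q$ embeds $\sSet$ as a full co-reflective subcategory of $\cSet$, with co-reflector $\Un$.
\end{theorem}

\begin{proof}
The unit is injective by Lemma~\ref{lem:retraction}. It is surjective by Lemma~\ref{lem:initial} and Corollary~\ref{cor:image}.
\end{proof}

\section{Induced model structures}\label{sec:model}

Fix a model structure on $\sSet$. Call a map $f$ of cubical sets a \emph{fibration} or a \emph{weak equivalence} if $\Un f$ is one. Call it a \emph{cofibration} if it has the left lifting property against all maps that are both fibrations and weak equivalences. When these classes form a model structure, it is said to be \emph{right induced} by $\Un$.

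\begin{theorem}\label{thm:model}
If every cofibration of the given model structure on $\sSet$ is a monomorphism, then the right induced model structure on $\cSet$ exists, and $\Q \dashv \Un$ is a Quillen equivalence. If the given model structure is cofibrantly generated, then so is the induced one.
\end{theorem}

The proof needs one fact about pushouts, which we establish first.

\begin{lemma}\label{lem:mono}
Let $A \subseteq B$ be simplicial sets. Then $\Q A \to \Q B$ is a monomorphism, and a simplex $b$ of $B$ lies in $A$ if and only if $\eta(b)$ lies in $\Q A$.
\end{lemma}

\begin{proof}
A reduced simplex $a$ of $A$ remains reduced in $B$, since $a=bs^0$ implies $b=ad^0 \in A$. The first claim therefore follows from the uniqueness in Proposition~\ref{prop:normal}. The second follows from the naturality of $\eta$ and $\rho$, since $b=\rho\eta(b)$.
\end{proof}

\begin{proposition}\label{prop:pushout}
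Let $j \colon A \to B$ be a monomorphism of simplicial sets. If the left square below is a pushout, then so is its adjoint transpose, shown on the right.
\[
\begin{tikzcd}
\Q A \ar[r] \ar[d, "\Q j"'] & X \ar[d, "i"] \\
\Q B \ar[r, "h"'] & Y
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
A \ar[r] \ar[d, "j"'] & \Un X \ar[d, "\int i"] \\
B \ar[r, "\bar h"'] & \Un Y
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Regard $j$ as an inclusion. By Lemma~\ref{lem:mono}, the maps $i$ and $h$ give an identification
\[ Y_m=X_m \sqcup \big((\Q B)_m \setminus (\Q A)_m\big). \]
We determine the simplicial cubes in each summand. Since $i$ is a monomorphism, those in the first summand are the simplicial cubes of $X$.

Let $c \in (\Q B)_m \setminus (\Q A)_m$. No other cube of $\Q B$ has image $h(c)$, so $h(c)e_l=h(c)$ holds exactly when $ce_l=c$. That is, $c$ and $h(c)$ have the same support. If $h(c)$ is simplicial, then Lemma~\ref{lem:initial} and Corollary~\ref{cor:image} give $c=\eta(b)$ for some $b \in B_m$. This $b$ is unique, and it is not in $A$. Conversely, if $b \in B_m \setminus A_m$, then $h(\eta(b))$ is simplicial, and it lies in the second summand by Lemma~\ref{lem:mono}.

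Since $\bar h(b)=h(\eta(b))$, the maps $\Un i$ and $\bar h$ give a bijection
\[ (\Un X)_m \sqcup (B_m \setminus A_m) \cong (\Un Y)_m. \]
So the right square is a pushout in each degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The category $\cSet$ is complete and cocomplete. The two-out-of-three and retract axioms are immediate from the definitions, and so is the lifting of cofibrations against acyclic fibrations. It remains to construct the factorizations and to check the other lifting axiom.

Let $f \colon X \to Z$ be a map in $\cSet$. In $\sSet$, factor $\Un f$ as a cofibration $j \colon \Un X \to B$ followed by a fibration $q \colon B \to \Un Z$, with a prescribed one of the two acyclic. Form the pushout along the counit:
\begin{equation}\label{eq:factor}
\begin{tikzcd}
\Q\Un X \ar[r, "\varepsilon_X"] \ar[d, "\Q j"'] & X \ar[d, "i"] \\
\Q B \ar[r, "h"'] & Y.
\end{tikzcd}
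\end{equation}
Since $qj=\Un f$, the map $f$ and the transpose $\Q B \to Z$ of $q$ induce a map $g \colon Y \to Z$ with
\[ gi=f \qquad \text{and} \qquad (\Un g)\bar h=q. \]
By hypothesis $j$ is a monomorphism, and the transpose of $\varepsilon_X$ is the identity. Proposition~\ref{prop:pushout} thus shows that $\bar h \colon B \to \Un Y$ is an isomorphism. Under this isomorphism, $\Un i$ becomes $j$ and $\Un g$ becomes $q$. Hence $g$ is a fibration, and $i$ or $g$ is a weak equivalence whenever $j$ or $q$, respectively, is one.

By adjunction, $\Q j$ lifts against all acyclic fibrations of cubical sets, and against all fibrations if $j$ is acyclic. The same is true of its pushout $i$. In particular, $i$ is a cofibration, and we have obtained both factorizations. They are functorial if the factorizations in $\sSet$ are.

The remaining lifting axiom follows by the usual retract argument. Let $f$ be an acyclic cofibration, and factor it as above with $j$ acyclic. By two-out-of-three, $g$ is an acyclic fibration, so $f$ lifts against $g$. This exhibits $f$ as a retract of $i$, and hence $f$ lifts against all fibrations.

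By definition, $\Un$ preserves fibrations and acyclic fibrations, so the adjunction is Quillen. The transpose of a map $w \colon \Q A \to X$ is $(\Un w)\eta_A$, and $\eta_A$ is invertible by Theorem~\ref{thm:coreflection}. So $w$ is a weak equivalence if and only if its transpose is, and the adjunction is a Quillen equivalence.

Finally, suppose that $\mathcal I$ and $\mathcal J$ are generating sets of cofibrations and acyclic cofibrations in $\sSet$. By adjunction, right lifting against $\Q\mathcal I$ and $\Q\mathcal J$ characterizes the acyclic fibrations and the fibrations of $\cSet$, respectively. Every presheaf is small, so these are generating sets for the induced model structure.
\end{proof}

\section{Examples}\label{sec:examples}

In the Quillen and Joyal model structures, the cofibrations are exactly the monomorphisms. Theorem~\ref{thm:model} therefore recovers \cite[Cor.~5.1]{KLW}.

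\begin{corollary}\label{cor:QJ}
The category $\cSet$ carries two model structures right induced by $\Un$, one Quillen equivalent to the Quillen model structure on $\sSet$ and the other to the Joyal model structure. \qed
\end{corollary}

The explicit factorization also identifies the cofibrations.

\begin{proposition}\label{prop:cofibrations}
In the situation of Theorem~\ref{thm:model}, a map $f \colon X \to Z$ is a cofibration if and only if $\Un f$ is a cofibration and the square
\[
\begin{tikzcd}
\Q\Un X \ar[r, "\varepsilon_X"] \ar[d, "\Q\int f"'] & X \ar[d, "f"] \\
\Q\Un Z \ar[r, "\varepsilon_Z"'] & Z
\end{tikzcd}
\]
is a pushout. In particular, the cofibrant objects are, up to isomorphism, the cubical sets $\Q A$ with $A$ cofibrant.
\end{proposition}

\begin{proof}
The two conditions are sufficient because $\Q$ is left Quillen. They are stable under retracts, and they hold for the map $i$ in \eqref{eq:factor} because $\bar h$ is invertible. Every cofibration is a retract of such a map $i$, as one sees by factoring it with $q$ acyclic. For the last claim, take $X=\varnothing$ and note that $\Un\varnothing=\varnothing$.
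\end{proof}

\begin{example}
As observed in \cite[Ex.~5.2]{KLW}, the square $\Cube^2$ is not cofibrant in either model structure of Corollary~\ref{cor:QJ}. Supports give a quick way to see this. The identity $2$-cube has support $\{1,2\}$, so if $\Cube^2$ were isomorphic to some $\Q A$, this cube would be simplicial by Corollary~\ref{cor:image}. It is not, since $F_2e_1e_2=F_2e_1$ while $e_1e_2 \neq e_1$.
\end{example}

\end{document}
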